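\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\e}{\epsilon}
\newcommand{\ti}{\tilde}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Column reduction and Ward solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dai and Terng showed that B\"acklund transformations (BTs) and their
limits produce every soliton of the Ward equation, and that these
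solitons are rational in $x,y$ and $t$. We give a short proof of this
theorem. (i) We attach a smooth rational soliton to each product of
unimodular polynomial matrices and diagonal linear factors. It is an
iterated limit of algebraic BTs. (ii) We prove that every soliton has
this form, by removing the poles of its extended solution with
polynomial column operations. The energy is used once, and needs to be
finite at one time only.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The {\it Ward equation\/} \cite{W88} is the non-linear wave equation
\begin{equation}\label{ward}
(J^{-1}J_t)_t-(J^{-1}J_x)_x-(J^{-1}J_y)_y-[J^{-1}J_t,J^{-1}J_y]=0
\end{equation}
for $J:\R^{2,1}\to SU(n)$. Constant scalar factors play no role, so we
allow any $U(n)$-valued $J$ with constant determinant. The {\it energy\/}
at time $t$ is $\frac12\iint (|J_t|^2+|J_x|^2+|J_y|^2)\,dx\,dy$.

To describe the Lax pair, put $u=(t+y)/2$, $v=(t-y)/2$ and
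$$L_1=\la\p_x-\p_u,\qquad L_2=\la\p_v-\p_x,\qquad
w_\la=x+\la u+\la^{-1}v .$$
Both operators annihilate $w_\la$. Let $\cS$ be the group of rational
$n\times n$ matrices $f(\la)$ with $f(\bar\la)^*f(\la)=\I$ and
$f(\infty)=\I$. Its elements are unitary on $\R$, so they have no real
poles. In this paper an {\it extended solution\/} is a map
$\psi:\R^{2,1}\to\cS$,
\begin{equation}\label{poles}
\psi=\I+\sum_{i=1}^r\sum_{l=1}^{n_i}\frac{C_{il}(x,y,t)}{(\la-z_i)^l},
\end{equation}
with distinct constants $z_i$, smooth $C_{il}$ and
$C_{in_i}\not\equiv0$, such that
\begin{equation}\label{lax}
L_1\psi=A\psi,\qquad L_2\psi=B\psi
\end{equation}
for some $A,B:\R^{2,1}\to su(n)$. Its {\it pole data\/} is
$(z_1,\dots,z_r,n_1,\dots,n_r)$ and its {\it degree\/} is $\sum n_i$.
The map $J=\psi(0)^{-1}$ satisfies $A=J^{-1}J_u$ and $B=J^{-1}J_x$, and
solves \eqref{ward}. If $J$ has finite energy, it is a {\it Ward
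soliton\/} and $\psi$ is an {\it extended soliton\/}. In particular the
energy is finite under Ward's boundary condition
\begin{equation}\label{bc}
J=J_0+J_1(\theta)\rho^{-1}+O(\rho^{-2}),\qquad
x+iy=\rho e^{i\theta},\quad \rho\to\infty,
\end{equation}
where $J_0$ is constant, $J_1$ does not depend on $t$, and the first
derivatives of $J$ are understood to be $O(\rho^{-2})$.

A pole $z_i$ in the lower half plane $\C_-$ is cancelled by the scalar
factor $(\frac{\la-z_i}{\la-\bar z_i})^{n_i}$, which only multiplies
$J$ by a constant. We therefore assume throughout that the poles of
$\psi$ lie in the upper half plane $\C_+$.

Call a matrix function of $\la$ {\it regular\/} at a point if it is
holomorphic and invertible there. For $z\in\C_+$ and a Hermitian
projection $\pi$ of $\C^n$, the {\it simple element\/}
$$g_{z,\pi}=\I+\frac{z-\bar z}{\la-z}\,\pi^\perp,\qquad \pi^\perp=\I-\pi,$$
lies in $\cS$ and is regular on $\C_+\setminus\{z\}$.

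Ward constructed the solitons with simple poles in \cite{W88}. Poles of
order two and three were obtained by Ward \cite{W95} and Ioannidou
\cite{I96} by letting simple poles collide. Dai and Terng \cite{DT}
reached arbitrary pole data with three operations on an extended
solution $\chi$.
\begin{enumerate}
\item[(a)] Let $\chi$ be regular at $z$, and let $V(w)$ be a rational
$n\times m$ matrix of rank $m$. The {\it algebraic BT\/} of $\chi$ is
$g_{z,\pi}\chi$, where $\pi$ projects onto the column space of
$\chi(z)V(w_z)$.
\item[(b)] Let $z\in\C_+$ be arbitrary, and apply (a) at $z+\e$ with
$V=\sum_l\e^la_l$, a finite sum with rational $a_l(w)$. If
\begin{equation}\label{limit}
\lim_{\e\to0}\ \chi(z+\e)\sum_l\e^la_l(w_{z+\e})
\end{equation}
exists and has rank $m$, these BTs tend to $g_{z,\pi}\chi$, where $\pi$
projects onto the column space of \eqref{limit}. We call this a
{\it limiting BT\/}.
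\item[(c)] Let $\phi$ be an extended solution with pole data $(z,k)$,
and let $\chi$ be regular at $z$. The {\it generalized BT\/}
$\phi\ast\chi$ is the element $\ti\phi\chi=\ti\chi\phi$ of $\cS$ for
which $\ti\phi$ has pole data $(z,k)$ and $\ti\chi$ is regular at $z$.
\end{enumerate}
Their main theorem \cite[Theorem 8.6 and Corollary 8.7]{DT} says that
these operations produce all Ward solitons, which are consequently
rational in $x,y,t$. It also provides a rational fundamental solution of
\eqref{lax} at the pole. The proof uses Uhlenbeck's factorization theorem
\cite{U89}, permutability, and a theory of minimal factorizations. It
then shows that partial products are extended solutions, linearizes a
non-linear system for each new projection, and solves that system through
holomorphic subbundles over $S^2$.

We prove the same theorem without these steps. Instead of splitting
simple elements off $\psi$, we multiply $\psi$ on the right by polynomial
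matrices in $w_\la$ and $\la$. This does not change $A$ and $B$, so we
stay with one linear system from beginning to end. At a pole $z$, the
columns of the leading coefficient solve \eqref{lax} with $\la=z$. When
the energy is finite, the linear relations among such solutions have
coefficients polynomial in $w_z$. Hence a column operation lowers the
order of the pole. When no pole is left we have a polynomial matrix $F$
such that $\psi F(w_\la,\la)$ is regular on $\C_+$, and this property
determines $\psi$. The resulting formula holds at every point of
$\R^{2,1}$. We do not need to assume that any projection extends over
spatial infinity, as is done in \cite[\S7]{DT}.

Several ingredients come from earlier work. Describing a unitary loop
by a holomorphic matrix, modulo regular factors, is the idea of Segal's
Grassmannian model \cite{S89}. Burstall and Guest \cite{BG97},
Ferreira, Sim\~oes and Wood \cite{FSW}, and Svensson and Wood \cite{SW}
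used that model to construct unitons, the stationary solitons. Our
recursion \eqref{rec} is the counterpart of the formula in
\cite[\S2]{SW} that turns a filtration into a factorization. The kernel
of the leading coefficient also gives the first factor of the minimal
factorization in \cite[\S4]{DT}. Column reduction of polynomial matrices
is classical (cf.\ \cite{K80}). Ward \cite{W90} and Anand \cite{A97}
related solitons to bundles on a compact twistor space. Anand, who
assumes analyticity and a monodromy condition, iterates the Cauchy kernel
at infinity and obtains \eqref{bc} from a power series there. We use
versions of both arguments.

Section 2 constructs the solutions, and section 3 checks that they
satisfy \eqref{bc}. Section 4 contains the statement on linear
relations. In section 5 we prove that the construction is complete
(Theorem \ref{main}) and restate the result in the form given in
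\cite{DT}. The proof of Theorem \ref{main} does not use section 3, and no
result of \cite{DT} is used anywhere. The formulas for unitons in
\cite[\S9]{DT} are an application of the theorem, and we do not revisit
them.

\section{Limits of algebraic B\"acklund transformations}

We begin with two elementary facts. If an element of $\cS$ is regular on
$\C_+$, then the reality condition makes it holomorphic on $\C_-$, so it
equals $\I$. Thus, for any meromorphic matrix $M$ on $\C_+$,
\begin{equation}\label{unique}
\text{at most one $f\in\cS$ makes $fM$ regular on $\C_+$.}
\end{equation}
The same argument shows that the conditions in (c) determine
$\phi\ast\chi$. Next, if $K\subset\C(w)^n$ is a subspace of dimension
$m$, then
\begin{equation}\label{basis}
\text{the first $m$ columns of some $U\in GL(n,\C[w])$ form a basis of $K$.}
\end{equation}
Indeed, $\C[w]^n/(K\cap\C[w]^n)$ is finitely generated and torsion free,
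hence free, so $K\cap\C[w]^n$ is a direct summand.

For $z\in\C_+$ and $0\le m<n$, let
$\La_{z,m}=\diag(\I_m,(\la-z)\I_{n-m})$.

\begin{lem}\label{step}
Let $M$ be regular at $z$, and let $\pi$ project onto the span of the
first $m$ columns of $M(z)$. Then $g_{z,\pi}M\La_{z,m}$ is regular at
$z$. If $M$ is regular on $\C_+$, so is $g_{z,\pi}M\La_{z,m}$.
\end{lem}

\begin{proof}
The residue $(z-\bar z)\pi^\perp M(z)$ of $g_{z,\pi}M$ vanishes in the
first $m$ columns, and the other columns are multiplied by $\la-z$. So
the product is holomorphic at $z$. Its determinant is
$(\la-\bar z)^{n-m}\det M$.
\end{proof}

\begin{defn}
A {\it chain\/} is a sequence of triples $(\al_j,m_j,U_j)$,
$1\le j\le k$, with $\al_j\in\C_+$, $0\le m_j<n$ and
$U_j\in GL(n,\C[w])$. We write $\La_j=\La_{\al_j,m_j}$, $F_0=\I$ and
$$F_j(w,\la)=U_1(w)\La_1(\la)\cdots U_j(w)\La_j(\la).$$
\end{defn}

Fix a chain and a holomorphic function $h$ on $\C_+$. For a matrix
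$F(w,\la)$, write $F[h]=F(h(\la),\la)$. Starting from $\psi_0=\I$, define
\begin{equation}\label{rec}
\begin{cases}
M_j=\psi_{j-1}\,(F_{j-1}U_j)[h],\\
\pi_j=\text{the projection onto the span of the first $m_j$ columns of }
M_j(\al_j),\\
\psi_j=g_{\al_j,\pi_j}\psi_{j-1}.
\end{cases}
\end{equation}
By Lemma \ref{step} and induction, $M_j$ and $\psi_jF_j[h]$ are regular
on $\C_+$. So the recursion never breaks down.

Let $c(h)\in\C^d$ list the Taylor coefficients of $h$ of order less than
$k$ at the distinct points among the $\al_j$. Every vector of $\C^d$
occurs. The poles of $\psi_{j-1}$ have order less than $k$, so
$M_j(\al_j)$ is a polynomial in $c(h)$ and the entries of
$\pi_1,\dots,\pi_{j-1}$. The projection onto the column space of an
injective matrix $V$ is $V(V^*V)^{-1}V^*$. By induction,
\begin{equation}\label{rat}
\begin{gathered}
\text{each $\pi_j$ is a rational function of the real and imaginary parts}\\
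\text{of $c(h)$, with a denominator that vanishes nowhere on $\C^d$.}
\end{gathered}
\end{equation}

Unless stated otherwise we take $h(\la)=w_\la$, so that $\psi_j$ depends
on $(x,y,t)$. We abbreviate $F(w_\la,\la)$ to $\hat F$. Note that
$L_1\hat F=L_2\hat F=0$.

\begin{thm}\label{construct}
For every chain and every $j$:
\begin{enumerate}
\item $\psi_j$ is an extended solution on all of $\R^{2,1}$, and its
entries are rational in $x,y,t$;
\item $\psi_j$ is a limiting BT of $\psi_{j-1}$ at $\al_j$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Since $c(w_\la)$ is linear in $x,y,t$, smoothness and rationality
follow from \eqref{rat}. Let $L$ be $L_1$ or $L_2$, and put
$E=\psi_j\hat F_j$. The rational function
$$b(\la)=(L\psi_j)\psi_j^{-1}=(LE)E^{-1}$$
is holomorphic on $\C_+$, because $E$ is regular there. Differentiating
the reality condition gives $b(\bar\la)^*=-b(\la)$, so $b$ is holomorphic
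on $\C_-$. It has no real poles, and it is bounded at infinity because
$\psi_j=\I+O(\la^{-1})$. Hence $b$ is independent of $\la$ and
skew-Hermitian. It has trace zero, since $\det\psi_j$ does not depend on
$x,y,t$.

(2) Write the first $m_j$ columns of $(F_{j-1}U_j)(w,\al_j+\e)$ as
$\sum_{l<j}\e^la_l(w)$. For $\chi=\psi_{j-1}$ and $z=\al_j$, the limit
\eqref{limit} consists of the first $m_j$ columns of $M_j(\al_j)$.
\end{proof}

Since $\psi_k\hat F_k$ is regular on $\C_+$, the pole data of $\psi_k$ is
that of $F_k^{-1}$. Taking $m_j=n-1$ and $U_2=\dots=U_k=\I$ shows that
all pole data occur.

\begin{eg}
Let $n=k=2$, $\al_1=\al_2=i$, $m_1=m_2=1$ and
$U_j=\left(\begin{smallmatrix}1&0\\ f_j&1\end{smallmatrix}\right)$, with
polynomials $f_j$. The first column of $F_1U_2$ is
$(1,f_1+(\la-i)f_2)^T$, and $w_{i+\e}=x+iy+t\e+O(\e^2)$. So $\pi_1$ and
$\pi_2$ project onto the lines spanned by
$$\binom{1}{f_1},\qquad
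\binom{1}{f_1}+2i\,\pi_1^\perp\binom{0}{tf_1'+f_2},$$
evaluated at $x+iy$. These are the scattering $2$-solitons of \cite{W95}
with polynomial data.
\end{eg}

\section{The boundary condition}

To see the solutions of section 2 near spatial infinity, we rewrite the
chain in the variable $1/w$.

\begin{thm}\label{bdry}
For every chain, $J=\psi_k(0)^{-1}$ satisfies \eqref{bc} and has finite
energy at all times. So $\psi_k$ is an extended soliton.
\end{thm}

\begin{proof}
Let $R=\C[w,w^{-1},\la]$. We construct a second chain
$(\al_j,m_j,\ti U_j)$, with products $\ti F_j$, such that
$$H_j=\ti F_j(1/w,\la)^{-1}F_j(w,\la)\in GL(n,R).$$
Given $H_{j-1}$, put $G=H_{j-1}U_j$. By \eqref{basis} in the variable
$1/w$, choose $\ti U_j$ so that the first $m_j$ columns of $\ti U_j(1/w)$
and of $G(w,\al_j)$ span the same subspace of $\C(w)^n$. The lower left
block of $\ti U_j(1/w)^{-1}G$ is then divisible by $\la-\al_j$. Hence
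$H_j=\La_j^{-1}\ti U_j(1/w)^{-1}G\La_j$ has entries in $R$, and its
determinant is a unit.

Suppose $\rho>|t|$. The real polynomial $\la w_\la=u\la^2+x\la+v$ has
discriminant $\rho^2-t^2>0$, so $w_\la$ has no zero in $\C_+$. Thus
$\psi_k\ti F_k[1/w_\la]=\psi_k\hat F_k\hat H_k^{-1}$ is regular on
$\C_+$. By \eqref{unique}, $\psi_k$ is also the result of \eqref{rec} for
the second chain and $h=1/w_\la$. By \eqref{rat}, $J=\Phi(c(1/w_\la))$
for a fixed smooth map $\Phi$ on $\C^d$. With $s=1/\rho$ we have
$$\frac1{w_\la}=\frac{2s}{2\cos\theta+(\la-\la^{-1})\sin\theta
+(\la+\la^{-1})st}.$$
So $c(1/w_\la)=s\gamma(\theta,st)$, with $\gamma$ smooth on
$S^1\times(-1,1)$. Therefore
$$J=\Phi(s\gamma(\theta,st))
=\Phi(0)+s\,d\Phi_0(\gamma(\theta,0))+O(s^2),$$
and the chain rule gives $J_x,J_y,J_t=O(s^2)$.
\end{proof}

\section{The linear system at a non-real point}

This section contains the only use of the finite energy hypothesis. We
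need two standard facts about $\bar\p$. First, the Cauchy transform
$Tf=\frac1{\pi\zeta}\ast f$ satisfies $\bar\p Tf=f$ and, by the
Hardy--Littlewood--Sobolev inequality \cite[Chapter V, \S1]{St70},
$$\|Tf\|_{L^4}\le C_0\|f\|_{L^{4/3}}\qquad\text{for }f\in L^{4/3}(\C).$$
Second, weak solutions of a linear system $\bar\p G=-Ga$ are smooth
wherever $a$ is. Bounded holomorphic frames are a delicate matter when
$a$ is only square integrable (cf.\ \cite{Sh}), but a frame in $L^4$ is
enough for us.

\begin{lem}\label{plane}
Let $a:\C\to sl(n,\C)$ be smooth and square integrable. Let
$\xi_1,\dots,\xi_s:\C\to\C^n$ be smooth solutions of
$\p_{\bar w}\xi=a\xi$ with at most polynomial growth. Then either the
$\xi_i$ are linearly independent at each point of a dense set, or they
satisfy a non-trivial linear relation with coefficients in $\C[w]$.
\end{lem}

\begin{proof}
In the coordinate $1/w$ the equation has the same form, and its
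coefficient has the same $L^2$ norm. So every point of $S^2$ is the
center of a coordinate disc $D$, with coordinate $\zeta$, on which
$C_0\|a\|_{L^2(D)}\le\frac13$. Let $D^*$ be the punctured disc. By
H\"older's inequality, $G\mapsto T(1_DGa)$ has norm at most $\frac13$ on
matrix-valued $L^4(D)$, where matrices carry the operator norm. Hence
$G=\I-T(1_DGa)$ has a solution, and
$$\bar\p G=-Ga,\qquad \|G-\I\|_{L^4(D)}\le\tfrac12\|\I\|_{L^4(D)}.$$
This $G$ is smooth on $D^*$, and the estimate shows that it is invertible
somewhere. Since $a$ has trace zero, $\det G$ is holomorphic on $D^*$.
So $G$ is invertible off a discrete subset of $D^*$. Each $G\xi_i$ is
holomorphic on $D^*$, and lies in $L^4(D)$ after multiplication by a
power of $\zeta$. So $G\xi_i$ is meromorphic on $D$.

It follows that on each disc $\omega_l=\xi_1\wedge\dots\wedge\xi_l$
either vanishes identically or is non-zero on a dense open set. As $S^2$
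is connected, the same alternative holds on all discs. Suppose
$\omega_s\equiv0$, and take the least $l$ with $\omega_l\equiv0$. On a
dense open set we have $\xi_l=\sum_{i<l}c_i\xi_i$, with unique
coefficients $c_i$. The vectors $G\xi_i$ satisfy the same relation, so
Cramer's rule extends the $c_i$ meromorphically to each disc. Thus the
$c_i$ are meromorphic on $S^2$, that is, rational. Clearing denominators
gives the relation.
\end{proof}

\begin{prop}\label{relations}
Let $\psi$ be an extended solution whose energy is finite at time $t_0$,
and let $z\in\C_+$. Let $\xi_1,\dots,\xi_s:\R^{2,1}\to\C^n$ be smooth
solutions, with at most polynomial growth, of
\begin{equation}\label{atz}
z\xi_x-\xi_u=A\xi,\qquad z\xi_v-\xi_x=B\xi .
\end{equation}
Then either the $\xi_i$ are linearly independent at each point of a dense
subset of $\R^{2,1}$, or they satisfy a non-trivial linear relation whose
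coefficients are polynomials in $w_z$.
\end{prop}

\begin{proof}
Since $z-z^{-1}$ is not real, $w=w_z$ is a complex coordinate on the
plane $t=t_0$. At $\la=z$, the vector field
$zL_1+L_2=(z^2-1)\p_x-2z\p_y$ is tangent to this plane and annihilates
$w$. So it equals $\kappa\p_{\bar w}$ for a constant $\kappa\ne0$. Lemma
\ref{plane} applies with $a=(zA+B)/\kappa$, which is square integrable
because the energy is finite.

The level sets of $w_z$ in $\R^{2,1}$ are parallel lines transverse to
the plane. Their direction is a linear combination of $L_1$ and $L_2$ at
$\la=z$, since these two span the complex vectors that annihilate $w_z$.
So along each line the $\xi_i$ solve one and the same linear ordinary
differential equation, while polynomials in $w_z$ are constant. Both
alternatives therefore spread from the plane to $\R^{2,1}$.
\end{proof}

\section{Construction of all Ward solitons}

\begin{thm}\label{main}
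Let $\psi$ be an extended solution of degree $k$ whose energy is finite
at one time. List its poles with multiplicity, in any order, as
$\al_1,\dots,\al_k$. Then $\psi=\psi_k$ for some chain
$(\al_j,m_j,U_j)$. In particular, $\psi$ is obtained from $\I$ by $k$
limiting BTs, and its entries are rational in $x,y,t$.
\end{thm}

\begin{proof}
The values of $\psi$ lie in a finite-dimensional space of rational
matrices, on which the supremum over $\la\in\R$ is a norm. They are
unitary on $\R$, so the coefficients $C_{il}$ in \eqref{poles} are
bounded.

We choose $m_j$ and $U_j$ successively so that $X_j=\psi\hat F_j$ has the
following properties:
\begin{enumerate}
\item[(i)] the poles of $X_j$ in $\C_+$, with multiplicity, are
$\al_{j+1},\dots,\al_k$;
\item[(ii)] $X_j^{-1}$ is holomorphic on $\C_+$.
\end{enumerate}
As in \eqref{poles}, multiplicity means the largest order that occurs on
$\R^{2,1}$. Both properties hold for $j=0$, because
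$\psi(\la)^{-1}=\psi(\bar\la)^*$.

Assume them for $j-1$. Let $z=\al_j$, let $q\ge1$ be the multiplicity of
this pole of $X_{j-1}$, and put
$$N=\lim_{\la\to z}(\la-z)^qX_{j-1}\not\equiv0 .$$
Since $L_1$ and $L_2$ annihilate $\hat F_{j-1}$, the matrix
$(\la-z)^qX_{j-1}$ solves \eqref{lax}. So the columns of $N$ solve
\eqref{atz}. They have polynomial growth, because the $C_{il}$ are
bounded and the Taylor coefficients of $\hat F_{j-1}$ are polynomials in
$x,y,t$.

Let $K$ be the space of $c\in\C(w)^n$ such that $Nc(w_z)=0$ wherever
$c(w_z)$ is defined. Put $m_j=\dim K<n$, and choose $U_j$ by
\eqref{basis}. Then
$$NU_j(w_z)=(\,0\mid N'\,),$$
where the $n-m_j$ columns of $N'$ solve \eqref{atz} and satisfy no
non-trivial relation with coefficients polynomial in $w_z$. By
Proposition \ref{relations}, $N'$ is injective on a dense set.

Consider $X_j=X_{j-1}\hat U_j\La_j$. At $z$, its first $m_j$ columns have
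poles of order less than $q$, and its other columns have leading term
$N'(\la-z)^{1-q}$. At all other points of $\C_+$ the factor
$\hat U_j\La_j$ is regular. This proves (i).

For (ii), let $Y=(X_{j-1}\hat U_j)^{-1}$, which is holomorphic on $\C_+$.
Letting $\la\to z$ in $(\la-z)^qX_{j-1}\hat U_jY=(\la-z)^q\I$ gives
$(\,0\mid N'\,)\,Y(z)=0$. So the last $n-m_j$ rows of $Y(z)$ vanish on a
dense set, and by continuity they vanish everywhere. Hence
$X_j^{-1}=\La_j^{-1}Y$ is holomorphic on $\C_+$.

For $j=k$, properties (i) and (ii) say that $\psi\hat F_k$ is regular on
$\C_+$. So is $\psi_k\hat F_k$. Therefore $\psi=\psi_k$ by
\eqref{unique}, and Theorem \ref{construct} gives the remaining claims.
\end{proof}

Together with Theorem \ref{bdry}, this shows that the extended solitons
are exactly the solutions defined by chains. It also shows that finite
energy at one time implies \eqref{bc}. Generalized BTs were not needed.
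The next two corollaries put the result in the form used in \cite{DT},
where each pole is treated separately and all steps at one pole use the
same sequence of rational maps.

\begin{cor}\label{general}
Let $\psi$ be an extended soliton with pole data
$(z_1,\dots,z_r,\allowbreak n_1,\dots,n_r)$.
\begin{enumerate}
\item There are extended solitons $\phi_i$ with pole data $(z_i,n_i)$,
each obtained from $\I$ by $n_i$ limiting BTs at $z_i$, such that
$$\psi=\phi_r\ast(\cdots\ast(\phi_2\ast\phi_1)\cdots).$$
\item For every $z\in\C_+$, including the poles, the system \eqref{atz}
has a fundamental solution of the form \eqref{limit}, with $\chi=\psi$.
It is rational in $x,y,t$ and invertible at every point.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Apply Theorem \ref{main} with $z_i$ listed first, and let $\phi_i$ be
the solution reached after $n_i$ steps. It is an extended soliton by
Theorem \ref{bdry}. Apply Theorem \ref{main} once more with the poles in
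the order $z_1,\dots,z_1,\dots,z_r,\dots,z_r$, and let $\chi_i$ be the
solution reached after $n_1+\dots+n_i$ steps.

Both $\psi\phi_i^{-1}$ and $\psi\chi_i^{-1}$ are products of simple
elements with poles other than $z_i$. So they are regular at $z_i$, and
so is $\chi_i\phi_i^{-1}$. In particular $\phi_i$ and $\chi_i$ have poles
of multiplicity $n_i$ at $z_i$. Also $\chi_{i-1}$ is regular at $z_i$,
and $\chi_i\chi_{i-1}^{-1}$ is a product of simple elements with pole
$z_i$. Hence $\chi_i\chi_{i-1}^{-1}$ has pole data $(z_i,n_i)$. This
means that $\chi_i=\phi_i\ast\chi_{i-1}$. Finally, $\chi_0=\I$ and
$\chi_r=\psi$.

(2) The matrix $\psi\hat F_k$ solves \eqref{lax}, is rational, and is
regular on $\C_+$. Take its value at $\la=z$.
\end{proof}

\begin{cor}\label{nested}
Let $\psi$ be an extended soliton with pole data $(z,k)$. There are
integers $n>\mu_1\ge\dots\ge\mu_k\ge0$ and rational $n\times n$ matrices
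$a_0(w),\dots,a_{k-1}(w)$ with the following property. Off finitely many
lines $w_z=\mathrm{const}$, $\psi$ is obtained from $\I$ by $k$ limiting
BTs at $z$, the $j$-th of which uses the first $\mu_j$ columns of
$a_0+\e a_1+\dots+\e^{j-1}a_{j-1}$.
\end{cor}

\begin{proof}
Put $\e=\la-z$, and take $F_k$ from Theorem \ref{main}. Its determinant
is a constant times a power of $\e$, and $F_k^{-1}$ has a pole of order
$k$. So its Smith normal form over the principal ideal domain
$\C(w)[\la]$ is
$$F_k=P\diag(\e^{d_1},\dots,\e^{d_n})\,Q,\qquad
0\le d_1\le\dots\le d_n=k,$$
with $P,Q\in GL(n,\C(w)[\la])$. Write $P=\sum_l\e^la_l(w)$, and let
$\mu_j$ be the number of $i$ with $d_i\le k-j$. The diagonal factor is
then $\La_{z,\mu_1}\cdots\La_{z,\mu_k}$.

Off finitely many lines, $\hat P$ and $\hat Q$ are regular at $z$.
Starting from $M=\hat P$ and $\eta_0=\I$, repeated use of Lemma
\ref{step} gives $\eta_j=g_{z,\tau_j}\eta_{j-1}$ such that
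$\eta_j\hat P\La_{z,\mu_1}\cdots\La_{z,\mu_j}$ is regular at $z$. Each
$\eta_j$ solves a system \eqref{lax} off these lines, by the proof of
Theorem \ref{construct}(1). Moreover $\eta_k\hat F_k$ is regular on
$\C_+$, so $\eta_k=\psi$ by \eqref{unique}.

The factors $\La_{z,\mu_l}$ with $l<j$ leave the first $\mu_j$ columns
unchanged. So the image of $\tau_j$ is spanned by the limits, as
$\e\to0$, of the first $\mu_j$ columns of
$\eta_{j-1}(z+\e)\sum_l\e^la_l(w_{z+\e})$. The terms with $l\ge j$ do not
contribute, because the pole of $\eta_{j-1}$ has order less than $j$.
\end{proof}

A step with $\mu_j=0$ is multiplication by the scalar
$(\la-\bar z)/(\la-z)$, which changes $J$ only by a constant factor.

\begin{thebibliography}{99}

\bibitem{A97}
Anand, C.K., \emph{Ward's solitons}, Geom. Topol., \textbf{1} (1997),
9--20.

\bibitem{BG97}
Burstall, F.E. and Guest, M.A., \emph{Harmonic two-spheres in compact
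symmetric spaces, revisited}, Math. Ann., \textbf{309} (1997), 541--572.

\bibitem{DT}
Dai, B. and Terng, C.L., \emph{B\"acklund transformations, Ward solitons,
and unitons}, J. Differential Geom., \textbf{75} (2007), 57--108.
Numbering refers to arXiv:math/0405363.

\bibitem{FSW}
Ferreira, M.J., Sim\~oes, B.A. and Wood, J.C., \emph{All harmonic
$2$-spheres in the unitary group, completely explicitly}, Math. Z.,
\textbf{266} (2010), 953--978.

\bibitem{I96}
Ioannidou, T., \emph{Soliton solutions and nontrivial scattering in an
integrable chiral model in $(2+1)$ dimensions}, J. Math. Phys.,
\textbf{37} (1996), 3422--3441.

\bibitem{K80}
Kailath, T., \emph{Linear Systems}, Prentice-Hall, 1980.

\bibitem{S89}
Segal, G., \emph{Loop groups and harmonic maps}, in Advances in Homotopy
Theory, London Math. Soc. Lecture Note Ser. 139, Cambridge Univ. Press,
1989, 153--164.

\bibitem{Sh}
Sharp, B., \emph{Critical $\bar\partial$ problems in one complex
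dimension and some remarks on conformally invariant variational problems
in two real dimensions}, arXiv:1301.2549.

\bibitem{St70}
Stein, E.M., \emph{Singular Integrals and Differentiability Properties of
Functions}, Princeton Univ. Press, 1970.

\bibitem{SW}
Svensson, M. and Wood, J.C., \emph{Filtrations, factorizations and
explicit formulae for harmonic maps}, Comm. Math. Phys., \textbf{310}
(2012), 99--134.

\bibitem{U89}
Uhlenbeck, K., \emph{Harmonic maps into Lie groups (classical solutions
of the chiral model)}, J. Differential Geom., \textbf{30} (1989), 1--50.

\bibitem{W88}
Ward, R.S., \emph{Soliton solutions in an integrable chiral model in
$2+1$ dimensions}, J. Math. Phys., \textbf{29} (1988), 386--389.

\bibitem{W90}
Ward, R.S., \emph{Classical solutions of the chiral model, unitons, and
holomorphic vector bundles}, Comm. Math. Phys., \textbf{128} (1990),
319--332.

\bibitem{W95}
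Ward, R.S., \emph{Nontrivial scattering of localized solitons in a
$(2+1)$-dimensional integrable system}, Phys. Lett. A, \textbf{208}
(1995), 203--208.

\end{thebibliography}
\end{document}
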